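\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HN}{H^1_{\rm Nper}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title[Stability of Benjamin--Ono periodic waves by a sum of squares]{Stability of periodic waves in the Benjamin--Ono equation by a sum of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Grant, and Pelinovsky have shown that a combination of three conserved quantities is a Lyapunov functional for the periodic waves of the Benjamin--Ono equation. Their argument relies on complete bases of eigenfunctions of the linearized equation. We give a short proof of their theorem by writing the second variation as a sum of three nonnegative terms. The identity is derived from a single Blaschke factor and holds in the same form on the line and on every multiple of the period. The null directions are read off from a $2\times2$ matrix.
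\end{abstract}

\maketitle

\section{Introduction}

The Benjamin--Ono (BO) equation
\begin{equation}\label{BO}
u_t+2uu_x+H(u_{xx})=0
\end{equation}
governs long internal waves in a stratified fluid of great depth \cite{Ben,Ono}. Here $u$ is real and the Hilbert transform is normalized by $H(e^{i\xi x})=i\,{\rm sgn}(\xi)e^{i\xi x}$. We write $D=-i\partial_x$, so that $|D|=-H\partial_x$. For all $k,\phi>0$, equation \eqref{BO} has the periodic wave $u(x,t)=U(x-ct)$ with
\begin{equation}\label{wave}
U(x)=\frac{k\sinh\phi}{\cos(kx)+\cosh\phi},\qquad c=k\coth\phi .
\end{equation}

\subsection{Motivation and background references}

The flow of \eqref{BO} conserves the momentum, the energy, and a higher-order energy:
\begin{align*}
M(u)&=\frac12\int u^2\,dx,\\
E(u)&=\frac12\int u|D|u\,dx-\frac13\int u^3\,dx,\\
R(u)&=\frac12\int u_x^2\,dx-\frac34\int u^2|D|u\,dx+\frac14\int u^4\,dx .
\end{align*}

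Linear stability of the waves \eqref{wave} goes back to Spector and Miloh \cite{SM}, and the linearized equation on a multiple of the period was solved explicitly in \cite{AW}. Orbital stability in $H^{1/2}$ was proved in \cite{AN}. G\'erard, Kappeler, and Topalov \cite{GKT} used the Birkhoff coordinates of \cite{GK} to prove orbital stability of all traveling waves on the torus in $H^s$ for every $s>-\frac12$.

Recently, Chen, Grant, and Pelinovsky \cite{CGP} found a combination $S$ of $M$, $E$, and $R$ whose second variation at $U$ is nonnegative without constraints, both for decaying and for multiple-periodic perturbations. They construct four families of eigenfunctions of the linearized BO equation and prove their orthogonality and completeness, first on the line and then over a period. They then compute how the linearization of the next flow of the hierarchy acts on each family. We know of no other proof of their theorem.

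A similar use of eigenfunctions was made for the defocusing nonlinear Schr\"odinger equation in \cite{BDN}. Gallay and Pelinovsky \cite{GP} replaced it by sums of squares and a continuation argument.

{\em Our aim is a direct proof of the main theorem of \cite{CGP}, in which the whole second variation is written as a sum of squares.}

\subsection{Main results and their application}

For $N\in\N$, let $\HN$ be the space of real $H^1$ functions of period $2\pi N/k$. The distance from $u\in\HN$ to the orbit of the wave is
\[
d(u)=\min_{s\in\R}\|u-U(\cdot-s)\|_{\HN}.
\]
For a real $H^1$ function $v$, either decaying or periodic, the second variations at $U$ are $\langle M''(U)v,v\rangle=\int v^2dx$ and
\begin{equation}\label{hessians}
\begin{aligned}
\langle E''(U)v,v\rangle&=\int\big[v|D|v-2Uv^2\big]\,dx,\\
\langle R''(U)v,v\rangle&=\int\Big[v_x^2-3Uv|D|v+\Big(3U^2-\frac32(|D|U)\Big)v^2\Big]\,dx .
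\end{aligned}
\end{equation}

The result to be proved is Theorem 1 of \cite{CGP}, with local minimality stated in a quantitative form.

\begin{theorem}\label{th-main}
Let $k,\phi>0$ and
\begin{equation}\label{S}
S(u)=R(u)+\frac12(3c-k)E(u)+\frac14(3c+k)(c-k)M(u).
\end{equation}
Then $S'(U)=0$ and the following assertions hold.
\begin{itemize}
\item[(i)] $\langle S''(U)v,v\rangle\ge0$ for every real $v\in H^1(\R)$.
\item[(ii)] For every $N\in\N$ and $v\in\HN$, we have $\langle S''(U)v,v\rangle\ge0$, with equality if and only if $v=\alpha U'$ for some $\alpha\in\R$.
\item[(iii)] For every $N\in\N$, the profile $U$ is a local minimizer of $S$ in $\HN$. More precisely, there are $\rho>0$ and $C_2\ge C_1>0$ such that
\begin{equation}\label{min}
C_1d(u)^2\le S(u)-S(U)\le C_2d(u)^2\qquad\text{if } d(u)\le\rho .
\end{equation}
\end{itemize}
\end{theorem}

The usual Lyapunov argument then gives Theorem 2 of \cite{CGP}. After a rescaling of the period, this consequence is also covered by \cite{GKT}.

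\begin{theorem}\label{th-orbit}
Fix $N\in\N$. For every $\varepsilon>0$ there is $\delta>0$ such that, if $u_0\in\HN$ and $\|u_0-U\|_{\HN}<\delta$, then the solution $u\in C(\R,\HN)$ of \eqref{BO} with initial datum $u_0$ satisfies $\sup_{t\in\R}d(u(\cdot,t))<\varepsilon$.
\end{theorem}

\subsection{Method and organization of the paper}

The profile $U$ is the derivative of the phase of a Blaschke factor $B$. Multiplying positive frequencies by $B$ and negative frequencies by $\bar B$ defines an isometry $V$ with $(|D|-U)V=V|D|$. In Section \ref{sec-2} we deduce from this relation that
\[
S''(U)=A^*A+\tfrac12(c-k)L,\qquad L=E''(U)+c,
\]
for an explicit first-order operator $A$. In Section \ref{sec-3} we show that $\ker V^*$ is a copy of a space of band-limited functions, on which the relevant operators act as $2\times2$ matrices. In Section \ref{sec-4} we complete a square in the form of $L$ and see that its negative part is absorbed by $A^*A$. Section \ref{sec-5} treats the case of equality and the nonlinear statements.

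The proof of Theorem \ref{th-main} uses no result from the theory of the BO equation, but several ingredients have a known origin. The functional $S$ and the computation of $S'(U)$ are due to \cite{CGP}. Multiplication by $B$ is the gauge transformation of Tao \cite{Tao} at the wave $U$. On the Hardy space, the splitting of Section \ref{sec-3} is the one that diagonalizes the Lax operator $L_u$ of a one-gap potential \cite[Appendix B]{GK}; Sun \cite{Sun} obtained the analogous splitting for multi-solitons. The operator $A$ was suggested by the known expression $\langle L_u^nu_+,u_+\rangle$ for the conserved quantities (see, e.g., \cite{BKV}), where $u_+$ is the projection of $u$ to the Hardy space. What we add are the factorization \eqref{factor} and the identities \eqref{L-form} and \eqref{sos}.

\section{Factorization of the second variation}\label{sec-2}

In Sections \ref{sec-2}--\ref{sec-4}, the domain is either $\R$ or $\R/\frac{2\pi N}{k}\Z$, and the two cases are treated together. The spaces $L^2$ and $H^1$ consist of complex functions on this domain, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2$. We split $h=h_++h_-$ according to $L^2=L^2_+\oplus L^2_-$, where $L^2_+$ carries the frequencies $\xi\ge0$ and $L^2_-$ the frequencies $\xi<0$. Thus $|D|h=Dh_+-Dh_-$.

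\subsection{The Blaschke factor of the profile $U$}

Set
\[
a=\frac{c-k}{2},\qquad b=\frac{c+k}{2},\qquad r=e^{-\phi},\qquad \kappa=rb .
\]
Since $c=k\coth\phi$, we have $a=r^2b>0$ and $\kappa^2=ab$. In this notation, \eqref{S} reads
\begin{equation}\label{S-split}
S=(R+cE+\kappa^2M)+a(E+cM).
\end{equation}
We also introduce the functions
\[
z=e^{ikx},\qquad f=1+rz,\qquad B=\frac{r+z}{1+rz}=\frac{z\bar f}{f}.
\]
Note that $|B|=1$. The functions $f$, $1/f$, and $B$ are smooth and are absolutely convergent power series in $z$. Multiplication by any of them therefore preserves $L^2_+$, and multiplication by their conjugates preserves $L^2_-$.

The next proposition collects the properties of $U$ that we need.

\begin{proposition}\label{prop-B}
We have
\begin{equation}\label{B}
U=c-\kappa(B+\bar B),\qquad Df=(\kappa B-a)f,\qquad DB=UB .
\end{equation}
Moreover, $|D|U=U^2-cU$ and $S'(U)=0$.
\end{proposition}

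\begin{proof}
Since $k=b(1-r^2)$, we have $k/f=b-\kappa B$. The first two identities follow from
\[
U=\frac{k(1-r^2)}{|f|^2}=\frac kf+\frac k{\bar f}-k,\qquad \frac{Df}{f}=k-\frac kf .
\]
Conjugation gives $D\bar f=-(\kappa\bar B-a)\bar f$. From $B=z\bar f/f$ we then get
\[
\frac{DB}{B}=k-(\kappa\bar B-a)-(\kappa B-a)=U ,
\]
and also $D\bar B=-U\bar B$.

Next, $|D|B=DB$ and $|D|\bar B=-D\bar B$. Hence $|D|U=-\kappa U(B+\bar B)=U^2-cU$, which is the equation $E'(U)+cU=0$. Similarly, $DU=-\kappa U(B-\bar B)$, and so
\[
D^2U=U\big[(c-U)^2-4\kappa^2\big]-U^2(c-U)=k^2U-3cU^2+2U^3 .
\]
Using $|D|(U^2)=|D|(|D|U+cU)=D^2U+c|D|U$, we obtain
\begin{align*}
R'(U)&=D^2U-\tfrac32U|D|U-\tfrac34|D|(U^2)+U^3\\
&=\tfrac14D^2U-\big(\tfrac32U+\tfrac34c\big)(U^2-cU)+U^3=\tfrac14(k^2+3c^2)U=(c^2-\kappa^2)U .
\end{align*}
Thus $U$ is a critical point of both brackets in \eqref{S-split}.
\end{proof}

\subsection{Factorization of $S''(U)-aL$}

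Define the operators
\[
Vh=Bh_++\bar Bh_-,\qquad G=|D|-U,\qquad L=|D|+c-2U .
\]
Since $Bh_+\in L^2_+$ and $\bar Bh_-\in L^2_-$, the operator $V$ is an isometry of $L^2$. Its adjoint is
\[
V^*h=(\bar Bh_+)_++(Bh_-)_- .
\]
Both $V$ and $V^*$ preserve $H^1$. By \eqref{B}, for $h\in H^1$ we have
\[
|D|Vh=D(Bh_+)-D(\bar Bh_-)=UVh+V|D|h,
\]
that is,
\begin{equation}\label{intertwine}
GV=V|D| .
\end{equation}
This relation turns the Hessian of the first bracket in \eqref{S-split} into a perfect square.

\begin{proposition}\label{prop-factor}
Let $A=G+\kappa V$. For every real $v\in H^1$,
\begin{equation}\label{factor}
\langle S''(U)v,v\rangle=\|Av\|^2+a\langle Lv,v\rangle .
\end{equation}
\end{proposition}

\begin{proof}
Since $G$ is symmetric and $V$ is isometric, \eqref{intertwine} gives
\[
\|Av\|^2=\|Gv\|^2+2\kappa\re\langle V|D|v,v\rangle+\kappa^2\|v\|^2 .
\]
We have $2V|D|=(B+\bar B)|D|+(B-\bar B)D$ and $\kappa D(B-\bar B)=U(c-U)$. Integrating by parts in the term that contains $vDv=\frac12D(v^2)$, we find
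\[
2\kappa\langle V|D|v,v\rangle=\int\Big[(c-U)v|D|v-\frac12U(c-U)v^2\Big]dx .
\]
Adding $\|Gv\|^2=\int[v_x^2-2Uv|D|v+U^2v^2]\,dx$ and $\kappa^2\|v\|^2$, we arrive at
\[
\|Av\|^2=\int\Big[v_x^2+(c-3U)v|D|v+\Big(\frac32U^2-\frac12cU+\kappa^2\Big)v^2\Big]dx .
\]
By \eqref{hessians} and $|D|U=U^2-cU$, this is the second variation of $R+cE+\kappa^2M$ at $U$. The second variation of $E+cM$ is $\langle Lv,v\rangle$, so \eqref{factor} follows from \eqref{S-split}.
\end{proof}

\section{Orthogonal decomposition of $L^2$}\label{sec-3}

Let $\K=\ker V^*$. Since $V$ is an isometry, every $v\in L^2$ has the orthogonal decomposition
\begin{equation}\label{decomp}
v=p+Vq,\qquad q=V^*v,\qquad p\in\K .
\end{equation}
If $v\in H^1$, then $p,q\in H^1$. We use two symmetric operators,
\[
T=|D|+\kappa(V+V^*),\qquad J=B+\bar B-V-V^* .
\]
By the first identity in \eqref{B},
\begin{equation}\label{GL}
G=T+\kappa J-c,\qquad L=G+\kappa(V+V^*+J).
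\end{equation}
Since $Jh=\bar Bh_++Bh_--V^*h$, we have $JVq=q-q=0$. Together with \eqref{intertwine} and \eqref{GL}, this gives the action of $J$ and $T$ on the range of $V$:
\begin{equation}\label{range}
JV=0,\qquad TV=V(|D|+c).
\end{equation}

To find their action on $\K$, set
\[
Fh=\frac{h_+}{f}+\frac{h_-}{\bar f}.
\]
This is a bounded bijection of $L^2$ with the bounded inverse $p\mapsto fp_++\bar fp_-$.

\begin{proposition}\label{prop-K}
We have $Fh\in\K$ if and only if the frequencies of $h$ lie in $[-k,k)$. In particular, $\K\subset H^1$. For such $h$,
\begin{equation}\label{TJ}
TFh=F(|D|+a)h,\qquad JFh=F(\bar zh_++zh_-).
\end{equation}
Consequently, $\K$ is invariant under $T$, $J$, and $G$, and on $\K$ we have
\begin{equation}\label{relations}
J^2=1,\qquad JTJ=c-T,\qquad a\le T\le b .
\end{equation}
Finally, $\langle Tw,w\rangle\ge a\|w\|^2$ for every $w\in H^1$.
\end{proposition}

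\begin{proof}
Let $p=Fh$. Then $V^*p=0$ if and only if
\[
\bar Bp_+=\frac{\bar zh_+}{\bar f}\in L^2_-\qquad\text{and}\qquad Bp_-=\frac{zh_-}{f}\in L^2_+ .
\]
These conditions are equivalent to $\bar zh_+\in L^2_-$ and $zh_-\in L^2_+$, which say that the frequencies of $h$ lie in $[-k,k)$. In this case $Jp=\bar Bp_++Bp_-$, and the last display gives the formula for $J$. By the second identity in \eqref{B} and its conjugate,
\[
Tp=(D+\kappa B)\frac{h_+}{f}+(-D+\kappa\bar B)\frac{h_-}{\bar f}
=\frac{(D+a)h_+}{f}+\frac{(-D+a)h_-}{\bar f},
\]
which is the formula for $T$.

Group the frequencies in $[-k,k)$ into pairs $(\theta,\theta-k)$ with $0\le\theta<k$. By \eqref{TJ}, the operators $T$ and $J$ act on the pair $(\hat h(\theta),\hat h(\theta-k))$ by the matrices
\begin{equation}\label{matrices}
T_\theta=\begin{pmatrix}a+\theta&0\\0&b-\theta\end{pmatrix},\qquad
J_\theta=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
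\end{equation}
This gives the invariance of $\K$ and, as $a+b=c$, the two equalities in \eqref{relations}. The restriction of $T$ to $\K$ is bounded and symmetric, and it is similar to a Fourier multiplier with values in $[a,b]$. Hence $a\le T\le b$ on $\K$. The last assertion follows by decomposing $w$ as in \eqref{decomp}, because $T\ge c>a$ on the range of $V$ by \eqref{range}.
\end{proof}

\section{Positivity of the second variation in Theorem \ref{th-main}}\label{sec-4}

Let $\Lambda$ be the restriction of $c-T$ to $\K$, and let $T^{-1}$ denote the inverse of $T$ on $\K$. By \eqref{GL} and \eqref{relations}, on $\K$ we have
\[
a\le\Lambda\le b,\qquad G=\kappa J-\Lambda,\qquad J\Lambda^{-1}J=T^{-1},
\]
and therefore
\begin{equation}\label{schur}
G\Lambda^{-1}G=\kappa^2T^{-1}-2\kappa J+\Lambda=\kappa^2T^{-1}-\kappa J-G .
\end{equation}
We can now state the identity behind Theorem \ref{th-main}.

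\begin{proposition}\label{prop-sos}
Let $v\in H^1$ be real. Write $v=p+Vq$ as in \eqref{decomp} and set $w=q+\kappa T^{-1}p$. Then
\begin{equation}\label{L-form}
\langle Lv,v\rangle=\langle Tw,w\rangle-\langle\Lambda^{-1}Gp,Gp\rangle
\end{equation}
and
\begin{equation}\label{sos}
\boxed{\;\langle S''(U)v,v\rangle=\big\||D|q+\kappa v\big\|^2+a\langle Tw,w\rangle+\big\langle(1-a\Lambda^{-1})Gp,Gp\big\rangle .\;}
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{intertwine}, we have $Gv=Gp+V|D|q$, where $Gp\in\K$. By \eqref{range}, we have $Jv=Jp\in\K$. Since $V^*v=q$, the expression for $L$ in \eqref{GL} gives
\begin{align*}
\langle Lv,v\rangle
&=\langle Gp,p\rangle+\langle|D|q,q\rangle+2\kappa\re\langle p+Vq,q\rangle+\kappa\langle Jp,p\rangle\\
&=\langle Tq,q\rangle+2\kappa\re\langle p,q\rangle+\langle(G+\kappa J)p,p\rangle\\
&=\langle Tw,w\rangle-\langle(\kappa^2T^{-1}-\kappa J-G)p,p\rangle .
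\end{align*}
In view of \eqref{schur}, this is \eqref{L-form}. Furthermore, $Av=Gp+V(|D|q+\kappa v)$ is an orthogonal sum, so
\[
\|Av\|^2=\|Gp\|^2+\big\||D|q+\kappa v\big\|^2 .
\]
Substituting this and \eqref{L-form} into \eqref{factor} yields \eqref{sos}.
\end{proof}

Since $T\ge a>0$ and $\Lambda\ge a$, all three terms in \eqref{sos} are nonnegative. This proves assertion (i) of Theorem \ref{th-main} and the inequality in assertion (ii).

\section{Null directions and local minimality in Theorem \ref{th-main}}\label{sec-5}

From now on, $N\in\N$ is fixed and the domain is $\R/\frac{2\pi N}{k}\Z$.

\subsection{Null directions of $S''(U)$}

Let $v\in\HN$ satisfy $\langle S''(U)v,v\rangle=0$. Then each term in \eqref{sos} vanishes. The second term gives $w=0$, so that $v=p-\kappa VT^{-1}p$ is a linear function of $p$. The third term gives $(\Lambda-a)Gp=0$, because $1-a\Lambda^{-1}$ is a nonnegative operator.

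By \eqref{matrices}, the operator $(\Lambda-a)G$ on $\K$ is similar to the direct sum of the $N$ matrices
\[
\begin{pmatrix}k-\theta&0\\0&\theta\end{pmatrix}
\begin{pmatrix}\theta-b&\kappa\\ \kappa&-a-\theta\end{pmatrix},
\qquad \theta=0,\frac kN,\dots,\frac{(N-1)k}{N}.
\]
Since $\kappa^2=ab$, the determinant of this product is $\theta^2(k-\theta)^2$. The product is thus invertible for $\theta\ne0$, and for $\theta=0$ it has rank one. Hence the kernel of $(\Lambda-a)G$ is one-dimensional, and all null directions $v$ lie on one complex line.

Differentiating $S'(U)=0$ in $x$ shows that $U'\neq0$ is a null direction. Therefore $v=\alpha U'$, and $\alpha$ is real because $v$ and $U'$ are. This completes the proof of assertion (ii).

\subsection{Local minimality of $U$}

Equip $\HN$ with the inner product $(u,v)_1=\int(u_xv_x+uv)\,dx$. By \eqref{hessians}, the operator $S''(U)-(1-\partial_x^2)$ is bounded from $H^1$ to $L^2$. Since the embedding $H^1\subset L^2$ is compact,
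\[
\langle S''(U)v,v\rangle=((1+P)v,v)_1
\]
for a compact self-adjoint operator $P$ on $\HN$. By assertion (ii), the operator $1+P$ is nonnegative and its kernel is spanned by $U'$. The spectral theorem for compact operators gives $\mu>0$ such that
\begin{equation}\label{coercive}
\langle S''(U)v,v\rangle\ge\mu\|v\|_{\HN}^2\qquad\text{if }(v,U')_1=0 .
\end{equation}

Given $u\in\HN$, let $s$ attain the minimum in the definition of $d(u)$, and put $v=u(\cdot+s)-U$. Then $\|v\|_{\HN}=d(u)$, and $(v,U')_1=0$ by minimality. The functional $S$ is a continuous, translation-invariant polynomial on $\HN$ with $S'(U)=0$. Hence
\[
S(u)-S(U)=\tfrac12\langle S''(U)v,v\rangle+O\big(d(u)^3\big)\qquad\text{as } d(u)\to0 .
\]
Together with \eqref{coercive}, this gives \eqref{min} and finishes the proof of Theorem \ref{th-main}.

\subsection{Proof of Theorem \ref{th-orbit}}

We use the following known facts. The solution map of \eqref{BO} for smooth periodic data extends to a continuous map from $\HN$ to $C(\R,\HN)$; see \cite{Mol} or \cite{GKT}. The quantities $M$, $E$, and $R$ are conserved for smooth solutions, and so by continuity for all solutions in $\HN$.

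We may assume that $\varepsilon\le\rho$. Let $\delta=\frac{\varepsilon}{2}\sqrt{C_1/C_2}\le\frac\varepsilon2$. If $\|u_0-U\|_{\HN}<\delta$, then the upper bound in \eqref{min} gives
\[
S(u(\cdot,t))-S(U)=S(u_0)-S(U)<\tfrac14C_1\varepsilon^2,\qquad t\in\R .
\]
By the lower bound in \eqref{min}, the continuous function $t\mapsto d(u(\cdot,t))$ never takes the value $\varepsilon/2$. It is below this value at $t=0$, and hence for all $t$. \qed

\end{document}
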